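\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Rc}{\operatorname{Rc}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ve}{\varepsilon}

\numberwithin{equation}{section}

\begin{document}

\title[Nodal sets on degenerating Einstein manifolds]{A uniform version of Yau's nodal estimate on degenerating Einstein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
On a closed Einstein manifold, the nodal set of an eigenfunction with eigenvalue $\lambda$ has measure at most $C\sqrt{\lambda}$ times the volume, by work of Donnelly and Fefferman. We prove that $C$ remains bounded when the metric develops isolated conical singularities without collapsing. In dimension four, $C$ therefore depends only on bounds for the Einstein constant, the diameter and the volume. We also prove that no single constant serves for all Ricci-flat metrics on the K3 surface.
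\end{abstract}
\maketitle

\section{Introduction}

Let $(M^n,g)$, $n\geq 4$, be a closed connected Einstein manifold with
\begin{equation}\label{eq:class}
 \Rc=\kappa g,\qquad |\kappa|\leq n-1,\qquad \diam(M)\leq D,\qquad \Vol(M)\geq v>0.
\end{equation}
Let $u\not\equiv 0$ be a real solution of $\Delta u+\lambda u=0$ with $\lambda>0$, and write $Z(u)=u^{-1}(0)$. We bound the size of $Z(u)$ without any bound on the maximum of the curvature.

\begin{theorem}\label{thm:main}
Suppose there is a nonempty set $P\subset M$ of at most $N$ points such that, with $\rho=\dist(\cdot,P)$,
\begin{equation}\label{eq:curv}
 |\Rm|\leq \Lambda\rho^{-2}\quad\text{on } M\setminus P.
\end{equation}
Then, for a constant $C=C(n,v,D,\Lambda,N)$,
\begin{equation}\label{eq:yau}
 \Hc^{n-1}(Z(u))\leq C\sqrt{\lambda}\,\Vol(M).
\end{equation}
\end{theorem}

Yau \cite{Yau} conjectured that $\Hc^{n-1}(Z(u))$ is comparable to $\sqrt\lambda$ on every closed Riemannian manifold. Donnelly and Fefferman \cite{DF} proved this for real-analytic metrics. For smooth metrics, Logunov proved the lower bound \cite{LogLower} and a polynomial upper bound \cite{LogUpper}. According to recent preprints, the sharp upper bound holds on smooth surfaces \cite{O1} and fails for some smooth metrics in dimensions three and four \cite{O2}.

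Einstein metrics are analytic \cite{DK}, so each of them satisfies \eqref{eq:yau} with some constant. The proof in \cite{DF} gives no control of that constant when the curvature becomes large, since the complex neighborhood of $M$ on which it operates then becomes thin. The underlying growth estimate for eigenfunctions has the same limitation. Its geometric form, due to Mangoubi \cite{Mangoubi}, involves the sectional curvature and the injectivity radius, and under a lower Ricci bound alone even strong unique continuation can fail \cite{DZ}. The problem considered here is whether \eqref{eq:yau} is nevertheless uniform as an Einstein metric degenerates.

Condition \eqref{eq:curv} describes degenerations to isolated conical singularities. The cones need not be flat, and the points of $P$ may approach one another, so that bubbles may form on many different scales. In dimension four the condition is automatic, by the $L^2$ curvature bound of Cheeger and Naber \cite{CN}.

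\begin{corollary}\label{cor:four}
Let $(M^n,g)$ satisfy \eqref{eq:class}.
\begin{enumerate}
\item If $n=4$, then \eqref{eq:yau} holds with $C=C(v,D)$.
\item If $n\geq 5$ and $\int_M|\Rm|^{n/2}\leq K$, then \eqref{eq:yau} holds with $C=C(n,v,D,K)$.
\end{enumerate}
\end{corollary}

For example, a K\"ahler--Einstein del Pezzo surface with $\Rc=3g$ has diameter at most $\pi$ and volume $2\pi^2c_1^2/9\geq 2\pi^2/9$. As \eqref{eq:yau} is scale-invariant, it holds on all such surfaces with one absolute constant.

The dependence on $v$ in Corollary \ref{cor:four} cannot be removed, even when the topology is fixed.

\begin{theorem}\label{thm:k3}
There are Ricci-flat K\"ahler metrics $g_i$ of diameter one on a K3 surface $X$, and eigenfunctions $u_i$ of $g_i$ with eigenvalues $\lambda_i>0$, such that
\[
 \frac{\Hc^3(Z(u_i))}{\sqrt{\lambda_i}\,\Vol(X,g_i)}\longrightarrow\infty .
\]
\end{theorem}

These two results decide the question in dimension four. For $n\geq5$, noncollapsed Einstein metrics can also degenerate along sets of positive dimension. Our argument does not cover that case, and we do not know whether \eqref{eq:curv} can be omitted.

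We will deduce Theorem \ref{thm:main} from a lower bound for $|u|$ near $P$.

\begin{theorem}\label{thm:growth}
Under the hypotheses of Theorem \ref{thm:main}, there is $\theta=\theta(n,v,D,\Lambda,N)>0$ with the following property. For every $\ve\in(0,1)$ there is $C_\ve=C_\ve(n,v,D,\Lambda,N)$ such that, for all $x\in M\setminus P$,
\begin{equation}\label{eq:growth}
 \sup_{B(x,\theta\rho(x))}|u|\geq \exp\big(-C_\ve\sqrt{\lambda}\,\rho(x)^{-\ve}\big)\sup_M|u|.
\end{equation}
\end{theorem}

At distance $\rho$ from $P$, the metric is analytic on the scale $\rho$, with uniform constants. Thus \eqref{eq:growth} and the local estimate of \cite{DF} bound the nodal set in the $k$th dyadic shell about $P$ by $C_\ve\sqrt\lambda\,2^{-k(n-1-\ve)}$, which is summable. A summation over scales near a singular set also appears in the work of Cai and Zhuge on polytopes \cite{CZ}.

The exponents are the essential point. Propagating smallness along a chain of balls multiplies $-\log|u|$ by a large constant at every dyadic scale, which yields only $\rho^{-A}$ with $A$ uncontrolled. Moreover, $u$ may attain its maximum deep inside a bubble, and the same loss on the way out would destroy the power $\sqrt\lambda$. We use the fact, due to Cheeger and Colding \cite{CC1}, that $M$ is almost conical on all but a bounded number of scales. Across an almost conical annulus with ratio of radii $L$, the loss is only a multiple of $\log L$, in either direction. For large $L$ this beats $L^{\ve}$ on the way in and $L$ on the way out.

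\section{Proof of the growth estimate}

Throughout this section we assume \eqref{eq:class} and \eqref{eq:curv}, with $D\geq1$. Positive constants $c$ and $C$ depend only on $n,v,D,\Lambda,N$, and any further dependence is shown by a subscript. We normalize $\sup_M|u|=1$ and put $\mu=\sqrt\lambda$. By \cite{LY}, we have $\mu\geq c$.

The Bishop--Gromov inequality gives $cr^n\leq\Vol B(x,r)\leq Cr^n$ for $r\leq D$. In particular $\Vol\{\rho<r\}\leq Cr^n$. Hence there is $c_0>0$ such that
\begin{equation}\label{eq:goodpoint}
 \text{every ball of radius $r\leq D$ contains a point at which $\rho\geq c_0r$.}
\end{equation}

We begin with the analyticity of the metric on the scale $\rho$.

\begin{lemma}\label{lem:chart}
There is $\theta_0\in(0,1/10)$ such that the following holds for every $x\notin P$. Normal coordinates at $x$ for the metric $(\theta_0\rho(x))^{-2}g$ are defined on the unit ball of $\RR^n$. The coefficients of this metric extend holomorphically to the unit ball of $\CC^n$, where they satisfy $|g_{ij}-\delta_{ij}|\leq 1/(4n)$.
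\end{lemma}

\begin{proof}
Rescale so that $\rho(x)=1$. Then $|\kappa|\leq C$, and $|\Rm|\leq4\Lambda$ on $B(x,1/2)$. By \cite{CGT} and the volume bound, the injectivity radius at $x$ is at least $c$.

Kotschwar's local form \cite[Theorem 1.4]{K} of Bando's estimates \cite{B} states that, if a Ricci flow on a time interval $[0,T]$ has bounded curvature on a relatively compact ball, then $t^{m/2}|\nabla^m\Rm|\leq C_1^{m+1}(m+1)!$ for all $m$, on the concentric ball of one third the radius and for $t\leq t_1$. Here $C_1$ and $t_1$ depend only on $n$, $T$, the radius and the curvature bound. Applied to the flow $(1-2\kappa t)g$, this gives
\[
 |\nabla^m\Rm|\leq C^{m+1}m!\quad\text{on }B(x,1/10).
\]
Therefore, along $t\mapsto\exp_x(tw)$ with $|w|\leq c$ and $0\leq t\leq1$, the Jacobi operator is given in a parallel frame by the convergent series
\[
 \mathcal R_w(t)=\sum_{m\geq0}\frac{t^m}{m!}\,(\nabla^m_{w,\dots,w}\Rm)_x(\cdot,w)w.
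\]
This series also converges for complex $w$ with $|w|\leq c$, and its sum is $O(|w|^2)$. The metric in normal coordinates at $w$ is $J(1)^TJ(1)$, where $J''+\mathcal R_wJ=0$, $J(0)=0$ and $J'(0)=I$. It is thus holomorphic in $w$ and equal to $I+O(|w|^2)$.
\end{proof}

For the constant $\theta$ to be fixed in the next lemma, we write
\[
 B_x=B(x,\theta\rho(x)),\qquad E(x)=-\log\sup_{B_x}|u|\qquad(x\notin P).
\]
Then $E\geq0$, and $E$ is finite because $u$ is analytic. Our goal is the bound $E\leq C_\ve\mu\rho^{-\ve}$.

\begin{lemma}\label{lem:local}
There is $\theta\in(0,1/100)$ such that, for all $x\notin P$ and with $\rho=\rho(x)$,
\begin{align}
 E(y)&\leq C\big(E(x)+1+\mu\rho\big)\quad\text{if } d(x,y)\leq2\theta\rho,\label{eq:step}\\
 \Hc^{n-1}(Z(u)\cap B_x)&\leq C\rho^{n-1}\big(E(x)+1+\mu\rho\big),\label{eq:localnodal}\\
 e^{-2E(x)}&\leq Ce^{C\mu\rho}\rho^{-n}\int_{B(x,2\theta\rho)}u^2.\label{eq:mean}
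\end{align}
\end{lemma}

\begin{proof}
As in \cite{Lin}, we use that $u(x)e^{\mu s}$ is harmonic on $M\times\RR$. In the coordinates of Lemma \ref{lem:chart}, and after the same rescaling of $s$, it solves an elliptic equation with uniformly analytic coefficients. The interior estimates for such equations \cite{MN} give $b\in(0,1)$, independent of $x$ and $\lambda$, such that $u$ extends to a holomorphic function $U$ on $\{w\in\CC^n:|w|<b\}$ with
\[
 S:=\sup|U|\leq Ce^{C\mu\rho}.
\]
Set $\theta=b\theta_0/100$, so that $B_x$ is the real ball of radius $b/100$. The mean value inequality for the harmonic function gives \eqref{eq:mean}.

By the formulas of Jensen and Crofton \cite[\S6]{DF}, the zero set of $U$ in the real ball of radius $b/100$ has measure at most $C(1+\log(S/\sup_{B_x}|u|))$. This is \eqref{eq:localnodal}.

Finally, the two-constants theorem, applied on the complex lines spanned by real vectors, gives $|U|\leq e^{-\alpha E(x)}S^{1-\alpha}$ on the real ball of radius $b/2$, with a universal $\alpha\in(0,1)$. We use this in the chart centered at $y$. Since $B_x\subset B(y,6\theta\rho(y))$, we obtain $\alpha E(y)\leq E(x)+C(1+\mu\rho)$, which is \eqref{eq:step}.
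\end{proof}

The next lemma compares the values of $E$ at any two points belonging to the same scale.

\begin{lemma}\label{lem:chain}
Let $L\geq1$ and $0<r\leq D$. If $\rho(x),\rho(y)\in[r/L,Lr]$ and $d(x,y)\leq Lr$, then
\[
 E(y)\leq C_L\big(E(x)+1+\mu r\big).
\]
\end{lemma}

\begin{proof}
Let $0<\delta<1/(4L)$, and let $f$ be the indicator function of $\{\rho<2\delta r\}$, so that $\int_Mf\leq C\delta^nr^n$. Write $\sigma_{x'y'}$ for the minimizing geodesic from $x'$ to $y'$, which is unique for almost every pair. The segment inequality \cite[Theorem 2.11]{CC1} gives
\[
 \int_{B_x\times B_y}\Big(\int_{\sigma_{x'y'}}f\Big)\,dx'\,dy'
 \leq C_Lr\,(\Vol B_x+\Vol B_y)\int_Mf\leq C_L\delta^nr^{2n+1}.
\]
Both balls have volume at least $c_Lr^n$. So, for a small $\delta$ depending on $L$, some minimizing geodesic from $B_x$ to $B_y$ spends length less than $\delta r$ in $\{\rho<2\delta r\}$. Its endpoints lie outside that set, and $\rho$ is $1$-Lipschitz. Hence $\delta r\leq\rho\leq C_Lr$ along the whole geodesic, whose length is at most $C_Lr$. A number of applications of \eqref{eq:step}, bounded in terms of $L$, now leads from $x$ to $y$.
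\end{proof}

We turn to the conical regions. Let $T=\log L\geq10$, $p\in P$ and $r>0$. By an \emph{$L$-neck at $(p,r)$} we mean a smooth embedding $F:Y\times[r/L,r]\to M$, where $Y$ is a closed $(n-1)$-manifold, such that
\[
 F^*g=ds^2+s^2\gamma_t,\qquad t=\log s,
\]
for metrics $\gamma_t$ on $Y$, and such that
\begin{equation}\label{eq:neck}
 |\dot\gamma|\leq\frac1{4nT},\qquad \Vol(Y,\gamma_t)\leq2\Vol(S^{n-1}),\qquad
 \frac s2\leq\rho\circ F\leq d(p,F)\leq2s.
\end{equation}
Here $\dot\gamma=\partial_t\gamma_t$, and $|\dot\gamma|$ is its operator norm with respect to $\gamma_t$.

\begin{lemma}\label{lem:necks}
For each $L\geq e^{10}$ and each $p\in P$, there is an $L$-neck at $(p,L^{-j})$ for all integers $j\geq0$, with at most $C_L$ exceptions.
\end{lemma}

\begin{proof}
Let $\Theta(s)$ be the volume of $B(p,s)$ divided by that of a ball of radius $s$ in hyperbolic space. This function is nonincreasing and takes values in $[0,1]$. For $\eta\in(0,1)$, call $r$ \emph{$\eta$-regular} if
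\[
 r\leq\eta^2,\qquad \Theta(\eta r)-\Theta(r/\eta)\leq\eta,\qquad
 d(p,q)\notin[\eta r,r/\eta]\ \text{ for all }q\in P.
\]
The intervals $[\eta L^{-j},L^{-j}/\eta]$ have overlap bounded in terms of $\eta$ and $L$. So the number of $j$ for which $L^{-j}$ is not $\eta$-regular is bounded in terms of $\eta$, $L$ and $N$. It suffices to find $\eta$, depending only on $L,n,v,D,\Lambda,N$, such that every $\eta$-regular scale carries an $L$-neck.

Suppose there is none. Then we have manifolds $(M_i,g_i,P_i)$, points $p_i\in P_i$ and $\eta_i$-regular scales $r_i$ without $L$-necks, where $\eta_i\to0$. A subsequence of $(M_i,r_i^{-2}g_i,p_i)$ converges in the pointed Gromov--Hausdorff sense to a noncollapsed limit $(\mathcal C,o)$. The Ricci curvatures tend to zero, and the volume ratios about $p_i$ tend to a constant. By the theorems of Cheeger and Colding on volume convergence and almost volume cones \cite{CC1,CC2}, $\mathcal C$ is a metric cone with vertex $o$.

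The last condition in the definition of regularity shows that the rescaled functions $\rho_i$ converge locally uniformly to $s=d(o,\cdot)$. By Lemma \ref{lem:chart}, $\mathcal C\setminus\{o\}$ is then a smooth Riemannian manifold, and the convergence is smooth on its compact subsets. The dilations of the cone form a one-parameter group of homotheties, so they are generated by a smooth vector field, whose length is $s$. It follows that $Y=\{s=1\}$ is a smooth closed hypersurface and that the limit metric is $ds^2+s^2\gamma$. By volume comparison, $\Vol(Y,\gamma)\leq\Vol(S^{n-1})$.

Transplant $Y$ to $M_i$ by the diffeomorphisms realizing the convergence, and take the normal exponential map of the resulting hypersurface. These maps converge smoothly on $Y\times[1/L,1]$ to the polar coordinates of the cone. For large $i$ they are therefore embeddings, and after undoing the rescaling they satisfy \eqref{eq:neck}. This is a contradiction.
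\end{proof}

On a neck we will use a three-annulus inequality of the classical type (cf.\ \cite{Agmon,DF}). We give the proof because we need its exponent, and because we must apply it in both directions. For a function on $Y\times[0,T]$, let $\|\cdot\|_J$ denote the $L^2$ norm over $Y\times J$ with respect to $dV_{\gamma_t}\,dt$.

\begin{lemma}\label{lem:three}
Let $T\geq10$, and let $\gamma_t$, $t\in[0,T]$, be metrics on a closed $(n-1)$-manifold $Y$ with $|\dot\gamma|\leq1/(4nT)$. Let
\[
 \Lc=\partial_t^2+(a+h)\partial_t+\Delta_{\gamma_t}+V(t),\qquad h=\tfrac12\tr_\gamma\dot\gamma,
\]
where $a$ is a constant with $|a|\leq n$, and $|V|+|V'|\leq\nu^2$ for some $\nu\geq1$. If $\Lc f=0$, then
\begin{equation}\label{eq:three}
 \|f\|_{[T-3,T-1]}\leq e^{C_T\nu}\,\|f\|_{[0,2]}^{\alpha}\,\|f\|_{[0,T]}^{1-\alpha},\qquad\alpha=\frac1{16T},
\end{equation}
where $C_T$ depends only on $n$ and $T$.
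\end{lemma}

\begin{proof}
Put $\beta=2-t/T\in[1,2]$. For $\tau\geq n$, define $\psi$ by $\psi'=\tau\beta-a/2$ and $\psi(T-1)=0$. Then $\tau/2\leq\psi'\leq3\tau$. Let $w$ be smooth and compactly supported in $Y\times(0,T)$, and set $z=e^{-\psi}w$ and $G=e^{-\psi}\Lc w$. A computation gives
\begin{gather*}
 G=z_{tt}+(2\tau\beta+h)z_t+\Delta z+Wz+h\psi'z,\\
 W=\tau^2\beta^2-\frac{a^2}4-\frac\tau T+V.
\end{gather*}
Consider
\[
 Q(t)=\int_Y\big(z_t^2-|\nabla z|^2+Wz^2\big)\,dV_{\gamma_t}.
\]
Since $\partial_t\,dV_{\gamma_t}=h\,dV_{\gamma_t}$, an integration by parts on $Y$ yields
\[
 Q'=\int_Y2z_t(z_{tt}+\Delta z+Wz)+\dot\gamma(\nabla z,\nabla z)+W'z^2+h\big(z_t^2-|\nabla z|^2+Wz^2\big).
\]
Let $\sigma=-\beta'/\beta=1/(T\beta)$. The identity $\int_0^T(Q/\beta)'\,dt=0$ then reads
\begin{equation}\label{eq:rellich}
\begin{split}
 \iint\frac{2z_tG}{\beta}=\iint\frac1\beta\Big[&(4\tau\beta+h-\sigma)z_t^2+(\sigma+h)|\nabla z|^2-\dot\gamma(\nabla z,\nabla z)\\
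 &-\big(W'+(\sigma+h)W\big)z^2+2h\psi'zz_t\Big].
\end{split}
\end{equation}
We have $|h|+|\dot\gamma|\leq1/(4T)\leq\sigma/2$, so the two terms in $\nabla z$ have nonnegative sum. Also $W'=-2\sigma\tau^2\beta^2+V'$, whence
\[
 -\big(W'+(\sigma+h)W\big)\geq(\sigma-h)\tau^2\beta^2-C(\tau+\nu^2)\geq\frac{\tau^2}{4T}-C(\tau+\nu^2).
\]
Finally, $|2h\psi'zz_t|\leq\tau z_t^2+C\tau z^2$ and $|2z_tG|\leq\tau z_t^2+G^2/\tau$. Inserting these bounds in \eqref{eq:rellich}, we find
\begin{equation}\label{eq:carleman}
 \tau^3\|e^{-\psi}w\|_{[0,T]}^2\leq C_T\|e^{-\psi}\Lc w\|_{[0,T]}^2\qquad\text{for }\tau\geq C_T\nu.
\end{equation}

Take $w=\chi f$, where $\chi=\chi(t)$ equals one on $[1,T-\frac12]$ and is supported in $[\frac12,T-\frac14]$. Then $\Lc w=2\chi'f_t+(\chi''+(a+h)\chi')f$. Caccioppoli's inequality gives
\[
 \|\Lc w\|_{[0,1]}\leq C\nu\|f\|_{[0,2]},\qquad \|\Lc w\|_{[T-\frac12,T]}\leq C\nu\|f\|_{[0,T]}.
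\]
The weight $e^{-\psi}$ is at most $e^{3T\tau}$ on $[0,1]$, at least $1$ on $[T-3,T-1]$, and at most $e^{-\tau/4}$ on $[T-\frac12,T]$. Hence there is $\tau_0=C_T\nu$ such that, for all $\tau\geq\tau_0$,
\[
 \|f\|_{[T-3,T-1]}\leq e^{3T\tau}\|f\|_{[0,2]}+e^{-\tau/4}\|f\|_{[0,T]}.
\]
If $\|f\|_{[0,2]}=0$, let $\tau\to\infty$. Otherwise, the choice
\[
 \tau=\tau_0+\frac1{4T}\log\frac{\|f\|_{[0,T]}}{\|f\|_{[0,2]}}
\]
gives \eqref{eq:three}.
\end{proof}

Now fix $p\in P$ and $L\geq e^{10}$. For each $j\geq0$, use \eqref{eq:goodpoint} to choose $x_j\in B(p,L^{-j})$ with $\rho(x_j)\geq c_0L^{-j}$, and write $E_j=E(x_j)$. Lemma \ref{lem:chain} shows that, for every $j$,
\begin{equation}\label{eq:crude}
\begin{split}
 E_{j+1}&\leq C_L\big(E_j+1+\mu L^{-j}\big),\\
 E_j&\leq C_L\big(E_{j+1}+1+\mu L^{-j}\big).
\end{split}
\end{equation}
Across a neck the leading constants are much smaller.

\begin{lemma}\label{lem:fine}
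There is a constant $A$, independent of $L$, such that, if there is an $L$-neck at $(p,L^{-j})$, then
\begin{equation}\label{eq:fine}
\begin{split}
 E_{j+1}&\leq A(\log L)E_j+C_L\big(1+\mu L^{-j}\big),\\
 E_j&\leq A(\log L)E_{j+1}+C_L\big(1+\mu L^{-j}\big).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Put $r=L^{-j}$, $T=\log L$ and $\nu=1+2\mu r$. Parametrize the neck by $t\in[0,T]$, with $s=(r/L)e^t$ for the first inequality and $s=re^{-t}$ for the second. In both cases $s^2(\Delta+\lambda)$ is an operator of the form in Lemma \ref{lem:three}, with $a=\pm(n-2)$ and $V=\lambda s^2$. Moreover, $dV_{\gamma_t}\,dt=s^{-n}dV_g$.

Let $E'$ be whichever of $E_j$, $E_{j+1}$ belongs to the end $t=0$, and let $E''$ be the other. By \eqref{eq:neck}, on the slabs $Y\times[0,2]$ and $Y\times[T-3,T-1]$ the functions $\rho$ and $d(p,\cdot)$ are comparable to the scale of the corresponding end, with constants independent of $L$. We may therefore apply Lemma \ref{lem:chain} at each end with constants independent of $L$.

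At the first end, every point $y$ of $Y\times[0,2]$ satisfies $E'\leq C(E(y)+\nu)$. Since $|u(y)|\leq e^{-E(y)}$, the volume bound in \eqref{eq:neck} gives
\[
 \|u\|_{[0,2]}\leq C\exp(\nu-E'/C),\qquad\|u\|_{[0,T]}\leq C\sqrt T.
\]
At the other end, take $y\in Y\times\{T-2\}$. Then $E(y)\leq C(E''+\nu)$. The ball $B(y,2\theta\rho(y))$ lies in $Y\times[T-3,T-1]$, so \eqref{eq:mean} gives
\[
 \|u\|_{[T-3,T-1]}\geq\exp\big(-C(E''+\nu)\big).
\]
Substituting the three bounds in \eqref{eq:three}, we obtain $E'/(16CT)\leq CE''+C_T\nu$, as required.
\end{proof}

We can now prove Theorem \ref{thm:growth}. Given $\ve\in(0,1)$, fix $L\geq e^{10}$ so large that
\[
 A\log L\leq\tfrac12L^\ve\leq\tfrac12L.
\]
We will twice use the following observation. Suppose a sequence of nonnegative numbers satisfies $a_{k+1}\leq\frac12a_k+C_L$ at all but $C_L$ steps, and $a_{k+1}\leq C_L(a_k+1)$ at the remaining ones. Then it is bounded in terms of $C_L$ and its first term.

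We first move outward from a maximum point of $|u|$. The Cheng--Yau gradient estimate \cite{CY}, applied to $u(x)e^{\mu s}$ on balls of radius $1/\mu$ in $M\times\RR$, gives $|\nabla u|\leq C\mu$. So $|u|\geq1/2$ on some ball of radius $c/\mu\leq D$. By \eqref{eq:goodpoint}, there is a point $y$ with
\[
 \rho(y)\geq c/\mu,\qquad E(y)\leq\log2.
\]
Let $p\in P$ be nearest to $y$, and choose $j_0\geq0$ so that $L^{-j_0}$ is within a factor $DL$ of $\rho(y)$. Then $\mu L^{-j}\geq c_L$ for $0\leq j\leq j_0$, and Lemma \ref{lem:chain} gives $E_{j_0}\leq C_L\mu L^{-j_0}$. Put $a_j=L^jE_j/\mu$, so that $a_{j_0}\leq C_L$. For $j<j_0$, the second inequality of \eqref{eq:fine} gives
\[
 a_j\leq\frac{A\log L}{L}\,a_{j+1}+C_L\leq\tfrac12a_{j+1}+C_L
\]
whenever there is a neck at $(p,L^{-j})$. By Lemma \ref{lem:necks}, there are at most $C_L$ other values of $j$, and for these \eqref{eq:crude} gives $a_j\leq C_L(a_{j+1}+1)$. Hence $a_0\leq C_L$, that is, $E_0\leq C_L\mu$. Another application of Lemma \ref{lem:chain} yields
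\begin{equation}\label{eq:top}
 E\leq C_L\mu\quad\text{on }\{\rho\geq c_0\}.
\end{equation}

We next move inward. Let $x\notin P$, let $p\in P$ now be nearest to $x$, and form the numbers $E_j$ for this $p$. Put $b_j=L^{-\ve j}E_j/\mu$. By \eqref{eq:top}, $b_0\leq C_L$. Since $\mu\geq c$, the first inequality of \eqref{eq:fine} gives $b_{j+1}\leq\frac12b_j+C_L$ at every neck, and \eqref{eq:crude} gives $b_{j+1}\leq C_L(b_j+1)$ at the exceptional steps. Thus $E_j\leq C_L\mu L^{\ve j}$ for all $j$. Choosing $j$ with $L^{-j}$ within a factor $DL$ of $\rho(x)$ and using Lemma \ref{lem:chain} once more, we conclude that
\[
 E(x)\leq C_L\,\mu\,\rho(x)^{-\ve}.
\]
As $L$ depends only on $\ve$ and the data, this is \eqref{eq:growth}. \qed

\section{Proof of the nodal estimates}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $0<r\leq D$, and take a maximal $\theta r/2$-separated subset of the shell $\{r/2<\rho\leq r\}$. By the volume bounds it has at most $C$ points, and the balls $B_x$ about these points cover the shell. From \eqref{eq:localnodal} and Theorem \ref{thm:growth},
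\[
 \Hc^{n-1}\big(Z(u)\cap\{r/2<\rho\leq r\}\big)\leq C_\ve\,\mu\,r^{n-1-\ve}.
\]
Summing over the radii $2^{-k}r$, $k\geq0$, and recalling that $P$ is finite, we get
\[
 \Hc^{n-1}\big(Z(u)\cap\{\rho\leq r\}\big)\leq C_\ve\sqrt\lambda\,r^{n-1-\ve}.
\]
Take $r=D$ and $\ve=1/2$. Since $\Vol(M)\geq v$, this proves \eqref{eq:yau}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:four}]
When $n=4$, \eqref{eq:class} implies $\int_M|\Rm|^2\leq K(v,D)$ by \cite{CN}. So in both cases $\int_M|\Rm|^{n/2}\leq K$, and we need only construct $P$.

The $\epsilon$-regularity theorem for Einstein metrics \cite{Anderson,BKN} provides $\epsilon_0$ and $C$, depending on $n,v,D$, such that
\[
 r\leq1,\quad\int_{B(x,r)}|\Rm|^{n/2}\leq\epsilon_0\quad\Longrightarrow\quad|\Rm|(x)\leq Cr^{-2}.
\]
Let $r(x)$ be the largest $r\leq1$ for which the integral is at most $\epsilon_0$. This function is positive and $1$-Lipschitz, and the integral equals $\epsilon_0$ when $r(x)<1$.

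Choose $p_1,p_2,\dots$ successively, letting $p_k$ minimize $r$ on the compact set
\[
 M_k=\{x:\ d(x,p_i)\geq r(x)+r(p_i)\ \text{ for all }i<k\}.
\]
Stop as soon as $M_k$ contains no point with $r<1$. The balls $B(p_k,r(p_k))$ are disjoint, so at most $K/\epsilon_0$ points are chosen. Let $P$ consist of these points, or of one arbitrary point if there are none.

If $r(x)<1$, then $x\in M_k\setminus M_{k+1}$ for some $k$. Hence $r(p_k)\leq r(x)$ and $\rho(x)\leq d(x,p_k)<2r(x)$. If $r(x)=1$, then $\rho(x)\leq Dr(x)$. In either case $|\Rm|(x)\leq C\rho(x)^{-2}$, so Theorem \ref{thm:main} applies.
\end{proof}

\section{Collapsing K3 surfaces}

In this section we prove Theorem \ref{thm:k3}. The metrics collapse along an elliptic fibration, as in the work of Gross and Wilson \cite{GW}. A symmetry will force an eigenfunction to change sign on every fiber, while its eigenvalue is governed by the much longer fibers near a singular one.

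Let $\Phi:X\to\CC P^1$ be the minimal elliptic surface with Weierstrass equation
\[
 y^2=x(x-f_1)(x-f_2),
\]
where $f_1$ and $f_2$ are generic binary forms of degree four. This is a projective K3 surface with twelve singular fibers, all of type $I_2$. All points of order two on the smooth fibers lie on global sections.

By Kodaira's description \cite{Kodaira}, there is a coordinate $\zeta$ on a disc about one of the singular values over whose punctured part the fibers are
\[
 X_\zeta=\CC^*/(w\sim\zeta^2w),
\]
with zero section $w=1$. The section $w=\zeta$ has order two, so it is the restriction of a global section. Translation by that section extends to a holomorphic involution $\iota$ of $X$ which preserves each fiber.

Fix an $\iota$-invariant ample class, a K\"ahler form $\omega_X$ in this class, and the Fubini--Study form $\omega_0$ of area one on $\CC P^1$. For $\delta\in(0,1]$, let $\omega_\delta$ be the Ricci-flat K\"ahler form in the class of $\Phi^*\omega_0+\delta\omega_X$. By uniqueness, $\iota$ is an isometry of $\omega_\delta$. Its volume $V_\delta$ is a quadratic polynomial in $\delta$ with a simple zero at $\delta=0$, so
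\[
 c\delta\leq V_\delta\leq C\delta.
\]
Here and below, constants are independent of $\delta$. The volume form of $\omega_\delta$ is $V_\delta\,dm$, where $m$ is the probability measure proportional to $\Omega\wedge\overline\Omega$ and $\Omega$ is a holomorphic symplectic form on $X$.

We use two known facts about the limit $\delta\to0$.
\begin{enumerate}
\item[(a)] The forms $\omega_\delta$ converge as currents to $\Phi^*\omega_B$, where $\omega_B=\Phi_*m$ is a smooth area form over the regular values of $\Phi$ \cite{Tosatti}.
\item[(b)] Over any compact set of regular values, $\omega_\delta\geq c\,(\Phi^*\omega_0+\delta\omega_X)$, with $c$ depending on the set \cite[Lemma 4.1]{GTZ}.
\end{enumerate}

Let $\lambda_\delta$ be the least eigenvalue of $\omega_\delta$ on functions which are odd under $\iota$, and let $u_\delta$ be a corresponding odd eigenfunction. Since nonzero constants are not odd, $\lambda_\delta>0$.

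\begin{lemma}\label{lem:eigen}
We have $\delta\lambda_\delta\to0$ as $\delta\to0$.
\end{lemma}

\begin{proof}
Put $\ell(\zeta)=-\log|\zeta|$. Given a large $\ell_0$, let $\chi\not\equiv0$ be a smooth function of $\zeta$ with compact support in $\{\ell_0<\ell<\infty\}$, and define
\[
 f=\chi(\zeta)\cos\Big(\frac{\pi\log|w|}{\ell(\zeta)}\Big).
\]
This is invariant under $w\mapsto\zeta^2w$ and changes sign under $w\mapsto\zeta w$. So it is a smooth odd function on $X$.

In the coordinate $\log w$, the fiber $X_\zeta$ is a flat torus of area $4\pi\ell$, and $m$ disintegrates into the flat probability measures on the fibers. The square of the cosine has mean $1/2$ on each fiber. Its conformally invariant Dirichlet integral, that is, the integral over $X_\zeta$ of the squared gradient of the cosine, is
\[
 \frac{\pi^2}{2\ell^2}\cdot4\pi\ell=\frac{2\pi^3}{\ell}.
\]
The first fact gives
\[
 \int_Xf^2\,dV_{\omega_\delta}=\frac{V_\delta}2\int\chi^2\omega_B.
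\]
On a K\"ahler surface the Dirichlet integral is linear in the K\"ahler form, so (a) gives
\[
 \int_X|\nabla f|^2\,dV_{\omega_\delta}=2\int_Xi\partial f\wedge\bar\partial f\wedge\omega_\delta
 \longrightarrow2\int_Xi\partial f\wedge\bar\partial f\wedge\Phi^*\omega_B
 =\int\frac{2\pi^3}{\ell}\,\chi^2\omega_B.
\]
In the last step only the derivatives of $f$ along the fibers contribute. Therefore $\limsup_{\delta\to0}V_\delta\lambda_\delta\leq4\pi^3/\ell_0$, and $\ell_0$ is arbitrary.
\end{proof}

\begin{lemma}\label{lem:area}
With respect to $\omega_\delta$, we have $\Hc^3(Z(u_\delta))\geq c\sqrt\delta$.
\end{lemma}

\begin{proof}
Fix a closed disc $\mathcal D$ of regular values. Choose a smooth trivialization $\Phi^{-1}(\mathcal D)\cong\mathcal D\times\RR^2/\mathbb Z^2$ in which $\iota$ is the translation $(\phi_1,\phi_2)\mapsto(\phi_1+\frac12,\phi_2)$. Being odd, $u_\delta$ has a zero on every circle in the $\phi_1$-direction. So the projection
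\[
 \Phi^{-1}(\mathcal D)\to\mathcal D\times\RR/\mathbb Z,\qquad(\zeta,\phi_1,\phi_2)\mapsto(\zeta,\phi_2),
\]
maps $Z(u_\delta)\cap\Phi^{-1}(\mathcal D)$ onto its target. Give the target the metric $|d\zeta|^2+\delta\,d\phi_2^2$, whose volume is $c\sqrt\delta$. By (b), the projection is Lipschitz with a constant independent of $\delta$, and the lemma follows.
\end{proof}

Combining the two lemmas, we obtain
\[
 \frac{\Hc^3(Z(u_\delta))}{\sqrt{\lambda_\delta}\,V_\delta}\geq\frac{c}{\sqrt{\delta\lambda_\delta}}\longrightarrow\infty\qquad\text{as }\delta\to0.
\]
The left side is unchanged when the metric is rescaled. Normalizing $\omega_{1/i}$ to have diameter one completes the proof of Theorem \ref{thm:k3}. \qed

\end{document}
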